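\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\gnu}{{\rm gnu}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\ent}{{\rm ent}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{The maximal number of groups of cubefree order}
\author{Claude}
\date{Autonomous unpublished manuscript}

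\begin{abstract}
Dietrich and Jefferies (2026) proved that the number $\gnu(n)$ of groups of cubefree order $n$ is at most $n^{2+o(1)}$, and that the exponent $2$ is sharp. We determine the factor hidden in $n^{o(1)}$: the largest value of $\gnu(n)$ for cubefree $n\leq x$ is $x^2/f(x)^{8+o(1)}$, where $f$ is the function that governs the running time of the Adleman-Pomerance-Rumely primality test. It follows that $\gnu(n)\leq n^2/(\log n)^{(8/\log 2-o(1))\log\log\log n}$. This is best possible apart from the constant $8/\log 2$, and a standard conjecture on primes implies that the constant is also optimal. More generally, for $k\leq 6$ the maximum over the $(k+1)$-free $n\leq x$ is $x^k/f(x)^{2k^2+o(1)}$; for groups with abelian Sylow subgroups this holds for every $k$. We also show that $\gnu(n)\leq\varphi(n)^2$ for every cubefree $n$.
\end{abstract}

\maketitle

\section{Introduction}

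\noindent Let $\gnu(n)$ be the number of groups of order $n$, up to isomorphism; the standard reference for this function is the book of Blackburn et al.\ \cite{BNV}. Its size is largely controlled by $\mu(n)$, the largest exponent in the prime factorisation of $n$. For example, McIver-Neumann \cite{MN} proved that $\gnu(n)\leq n^{\mu(n)^2+\mu(n)+2}$. Much more is known for squarefree $n$. Murty-Murty \cite{MM} showed that $\gnu(n)\leq\varphi(n)$, where $\varphi$ is Euler's function, and Erd\H{o}s-Murty-Murty \cite{EMM} showed that $\gnu(n)\geq n^{1-o(1)}$ infinitely often. Murty-Srinivasan \cite{MS} then found the maximal order: for squarefree $n$ one has $\gnu(n)=O(n/(\log n)^{c\log\log\log n})$ with some $c>0$, and only the value of $c$ can be improved.

For cubefree $n>1$ the McIver-Neumann bound is $n^8$, while \cite[Conjecture 21.16]{BNV} predicts $\gnu(n)<n^2$. Kumar-Venkataraman \cite{KV} obtained the bound $n^4$ for solvable groups. Recently, Dietrich-Jefferies \cite{DJ} gave an exact counting formula and deduced that $\gnu(n)\leq n^{2+o(1)}$, with $\gnu(n)\geq n^{2-o(1)}$ infinitely often, see \cite[Theorems A and C]{DJ}.

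In this paper we identify the factor $n^{o(1)}$. For an integer $Q\geq1$ and a real number $x\geq 1$ define
\[\Pi(Q)=\prod\nolimits_{p\text{ prime},\ p-1\mid Q}p\qquad\text{and}\qquad f(x)=\min\{Q\text{ squarefree} : \Pi(Q)\geq x\}.\]
Up to normalisation, $f$ is the function that governs the primality test of Adleman-Pomerance-Rumely \cite{APR}, who proved that $\log f(x)$ has order of magnitude $\log\log x\cdot\log\log\log x$.

\medskip

{\bf Theorem A.} {\it As $x\to\infty$, we have}
\[\max\{\gnu(n) : n\leq x,\ n\text{ cubefree}\}=x^2/f(x)^{8+o(1)}.\]

Inserting explicit estimates for $f$ gives the following. The hypothesis $(P_\theta)$ is a lower bound for primes in arithmetic progressions, stated in Section \ref{sec_f}. It is known for $\theta<5/12$ and conjectured for all $\theta<1$.

\medskip

{\bf Theorem B.} {\it If $n$ is cubefree and $n\to\infty$, then
\[\gnu(n)\leq n^2/(\log n)^{(8/\log 2-o(1))\log\log\log n}.\]
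There are infinitely many cubefree $n$ with $\gnu(n)\geq n^2/(\log n)^{18.5\log\log\log n}$. If $(P_\theta)$ holds for all $\theta<1$, then the constant $8/\log 2=11.54\ldots$ is best possible.}

\medskip

We do not determine the optimal constant unconditionally. By Theorem A, this is equivalent to finding the lower limit of $\log f(x)/(\log\log x\cdot\log\log\log x)$, which is a problem about primes alone.

Theorem A is the case $k=2$ of our main result. The case $k=6$ covers more than $99\%$ of all orders, and the case $k=1$ sharpens the theorem of Murty-Srinivasan.

\medskip

{\bf Theorem C.} {\it Let $1\leq k\leq 6$. As $x\to\infty$, we have
\[\max\{\gnu(n) : n\leq x,\ \mu(n)\leq k\}=x^k/f(x)^{2k^2+o(1)}.\]
If only groups with abelian Sylow subgroups are counted, then this holds for every fixed $k\geq 1$.}

\medskip

The first assertion is false for $k\geq 20$, see Remark \ref{rem_20}; we leave $7\leq k\leq 19$ open. The proof uses the classification of the finite simple groups. Lastly, a separate short argument gives the cubefree analogue of the Murty-Murty inequality. It applies to small orders as well, and implies \cite[Conjecture 21.16]{BNV}.

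\medskip

{\bf Theorem D.} {\it If $n$ is cubefree, then $\gnu(n)\leq\varphi(n)^2$.}

\subsection{The method}
The exponent $2k^2$ comes from the following groups. Let $P$ and $Q$ be coprime and squarefree with $P\mid\Pi(Q)$, and let $n=Q^kP$. There are $\varphi(P)^k$ actions of $C_Q^k$ on $C_P$, and $C_Q^k$ has about $Q^{k^2}$ automorphisms, so we obtain roughly $n^k/Q^{2k^2}$ groups of order $n$.

For the upper bound we write a group $G$ as a fibre product of extensions of $H=G/F(G)$ by $p$-groups, where $F(G)$ is the Fitting subgroup. Let $Q$ be the largest squarefree integer such that $H$ maps onto $C_Q^k$. We show that, compared with $n^k$, each large prime $p\mid n$ costs at least a constant factor unless $p^2\nmid n$ and $p-1\mid Q$. Hence $\gnu(n)$ can only be near its maximum if nearly all of $n$ divides $\Pi(Q)$. A regularity property of $f$ then gives $Q\geq f(n)^{1-o(1)}$.

\smallskip

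{\bf Structure of this paper.} Section \ref{sec_prelim} describes the quotients $G/F(G)$. Section \ref{sec_f} contains the number theory, and Section \ref{sec_ext} the extension counts. Theorems A, B, and C are proved in Section \ref{sec_asym}, and Theorem D in Section \ref{sec_all}.

\section{Preliminary results}\label{sec_prelim}

\noindent Groups are finite, $p$ and $q$ are primes, $C_n$ is cyclic of order $n$, and $G_p$ is a Sylow $p$-subgroup of $G$. We write $v_p$ for the $p$-adic valuation, and $\omega(n)$ and $\rad(n)$ for the number and the product of the primes dividing $n$. We fix $k\geq1$. In Sections \ref{sec_prelim}, \ref{sec_ext}, and \ref{sec_asym}, \emph{bounded} means bounded in terms of $k$. Likewise, the constants implied by $O$ and $\ll$ depend only on $k$, and so does $C$, whose value may change from line to line.

If $\mu(|X|)\leq k$, then $\Hom(X,C_m)$ has exponent dividing $m$ and order dividing $|X|$, so
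\begin{equation}\label{eq_hom}
|\Hom(X,C_m)|\quad\text{divides}\quad\rad(m)^k.
\end{equation}

\subsection{Linear groups and simple groups}
We use two known results. The first is due to Larsen-Pink \cite[Theorem 0.2]{LP}.

\begin{lemma}\label{lem_LP}
Every $\Gamma\leq\GL_j(p)$ with $j\leq k$ has normal subgroups $\Gamma_3\leq\Gamma_2\leq\Gamma_1$ such that $|\Gamma:\Gamma_1|$ is bounded, $\Gamma_1/\Gamma_2$ is a possibly empty direct product of simple groups of Lie type in characteristic $p$, the group $\Gamma_2/\Gamma_3$ is an abelian $p'$-group, and $\Gamma_3$ is a $p$-group.
\end{lemma}

\begin{lemma}\label{lem_simple}
Let $\mu(h)\leq k$. There are $O(\omega(h)+1)$ nonabelian simple groups $T$ of order dividing $h$. For each of them, $\Out(T)$ and the Schur multiplier have bounded order, and every perfect central extension of $T$ has boundedly many irreducible representations of degree at most $k$ over $\Fb_p$.
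\end{lemma}
\begin{proof}
We refer to \cite[Chapter 5]{KL} for the facts used here. By the classification, either $|T|$ is bounded, or $T$ is of Lie type in a characteristic $r\mid h$. In the second case $v_r(|T|)\leq k$ bounds the rank and the degree of the field over $\F_r$. This gives all claims but the last. For $p\neq r$, the Landazuri-Seitz bounds show that a nontrivial representation of degree at most $k$ exists only if $|T|$ is bounded. For $p=r$ the claim follows from Steinberg's restriction and tensor product theorems, since a restricted irreducible module has dimension larger than every coefficient of its highest weight.
\end{proof}

\subsection{The Fitting quotient}
Let $\cH$ be the class of groups $G/F(G)$ with $\mu(|G|)\leq k$.

\begin{lemma}\label{lem_top}
There is a constant $J\geq\max(k,2)$, depending only on $k$, such that the following hold.
\begin{enumerate}
\item[a)] Every $H\in\cH$ has a normal subgroup $H_0$ of index at most $J$ such that $H_0/Z(H_0)$ is a direct product of at most $k$ nonabelian simple groups.
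\item[b)] The class $\cH$ contains $O(C^{\omega(h)})$ isomorphism types of order $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Call a group \emph{good} if its central quotient is a possibly empty direct product of nonabelian simple groups. Normal subgroups and subdirect products of good groups are good. The group $H=G/F(G)$ is a subdirect product of the groups $\Gamma=G/C_G(V)$, where $V$ runs over the chief factors of $G$. We claim that each $\Gamma$ has a good normal subgroup of bounded index.

If $V$ is nonabelian, then it has at most $k$ simple factors, and ${\rm Inn}(V)$ will do by Lemma \ref{lem_simple}. If $V$ is abelian, then $\Gamma$ is an irreducible linear group, so $\Gamma_3=1$ in Lemma \ref{lem_LP}. Since $\Gamma$ permutes the at most $k$ eigencharacters of $\Gamma_2$, we have $|\Gamma:C_\Gamma(\Gamma_2)|\leq k!$, and we can take $C_{\Gamma_1}(\Gamma_2)$.

Let $H_0$ be the intersection of the preimages in $H$ of these subgroups. Then $H_0$ is good. The primes dividing $|H:H_0|$ are bounded, so $|H:H_0|$ is bounded because $\mu(|H|)\leq k$. There are at most $k$ simple factors since each has even order.

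b) Write $A=Z(H_0)$, $S=H_0/A$, and $T=H/H_0$. By Lemma \ref{lem_simple}, there are $O((\omega(h)+1)^k)$ choices for $S$, for $T$, and for a homomorphism $T\to\Out(S)$. These data determine $H/A$, since $Z(S)=1$. Next, $A$ is a $T$-module, and for each $q\mid h$ there are boundedly many choices for $A_q$. This is clear if $q\leq J$. If $q>J$, then $A_q$ is a direct sum of at most $k$ homocyclic modules, each determined by its exponent and an irreducible $\F_qT$-module. Lastly, $H^1(S,A)=0$, so the Lyndon-Hochschild-Serre spectral sequence gives $|H^2(H/A,A)|\leq|H^2(T,A)|\,|H^2(S,A)|$. Both factors are bounded, because $A$ has rank at most $k$, while $T$ and the Schur multiplier of $S$ have bounded order.
\end{proof}

\section{The function $f$}\label{sec_f}

\noindent Let $\pi(X;d,a)$ count the primes $p\leq X$ with $p\equiv a\bmod d$. For $0<\theta<1$ consider the following statement.
\begin{quote}
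$(P_\theta)$\quad There is $D$ such that for every large $X$ there are at most $D$ \emph{exceptional} integers, all larger than $\log X$, with the following property: if $d\leq X^\theta$ has no exceptional divisor and $\gcd(a,d)=1$, then $\pi(X;d,a)\geq\pi(X)/(2\varphi(d))$.
\end{quote}
Alford-Granville-Pomerance \cite[Introduction and Theorem 2.1]{AGP} proved $(P_\theta)$ for all $\theta<5/12$. The next lemma is a version of Prachar's pigeonhole argument \cite{Pra}, as developed in \cite{APR,AGP}.

\begin{lemma}\label{lem_prachar}
Let $0<\theta<\theta'<1$, assume $(P_{\theta'})$, and put $\delta=(1-\theta)/4$. There are positive constants $\eta,\kappa,D$ such that the following holds for all large $X$. Let $\cR$ be a set of primes $q\leq X^\delta$ with $\sum_{q\in\cR}1/q\leq\eta$. Then one can delete at most $D$ primes from $\cR$ to obtain a set $\cR'$ with this property. If $\cD$ is a nonempty set of squarefree integers $d\leq X^\theta$ composed of primes in $\cR'$, and $\cM$ is a set of at most $X^\delta$ integers, then there is $m\notin\cM$ such that
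\[md\text{ is squarefree}\quad\text{and}\quad md+1\text{ is a prime not exceeding }X\]
for at least $\kappa|\cD|/(\log X)^2$ elements $d\in\cD$.
\end{lemma}
\begin{proof}
Let $z=\lceil24/\delta\rceil$, $\eta=1/(2z)$, and $M=4\prod_{2<q\leq z}q$; all primes in $\cR$ exceed $z$. For each exceptional integer with a prime factor in $\cR$, delete one such factor. Let $d\in\cD$. For large $X$ we have $M<\log X$ and $Md\leq X^{\theta'}$, and $Md$ has no exceptional divisor. Put $Y=X/(\varphi(Md)\log X)$. Then at least $Y/3$ primes $p\leq X$ satisfy $p\equiv-1\bmod M$ and $p\equiv1\bmod d$.

Suppose $q^2\mid p-1$ for such a prime $p$, so $q>z$. Then $p$ lies in a fixed class modulo $Mdq$ if $q\mid d$, and modulo $Mdq^2$ otherwise. For $q\leq X^\delta$ these moduli are at most $X^{1-\delta}$. By the Brun-Titchmarsh inequality, these $q$ account for at most
\[\frac{2Y}{\delta}\Big(\sum\nolimits_{q\mid d}\frac1q+\sum\nolimits_{q>z}\frac1{q(q-1)}\Big)\leq\frac{4Y}{\delta z}\leq\frac Y6\]
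primes $p$. If $q>X^\delta$, then $dq^2\mid p-1$, so these $q$ account for $O(X^{1-\delta}/d)$ primes $p$.

Thus there are $\gg X/(d\log X)$ integers $m\leq X/d$ such that $(m,d)$ has the two required properties. This remains true after removing $\cM$, since $X/d\geq X^{4\delta}$. The sum of the reciprocals of these $m$ is $\gg1/\log X$. If $N(m)$ is the number of $d\in\cD$ that work for $m$, then
\[\sum\nolimits_{m\leq X,\ m\notin\cM}N(m)/m\gg|\cD|/\log X,\]
and the claim follows from $\sum_{m\leq X}1/m\ll\log X$.
\end{proof}

We now make the estimate of \cite{APR} explicit. The choice of divisors with a prescribed number of prime factors follows Fan-Pollack \cite{FP}, who treat the corresponding problem without the squarefree condition.

\begin{proposition}\label{prop_f}
Let $L=\log\log x$. For large $x$ we have $\omega(f(x))\geq L$ and
\[(1/\log2-o(1))\,L\log L\leq\log f(x)\leq2.31\,L\log L.\]
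If $(P_\theta)$ holds for all $\theta<1$, then $\log f(x)\sim L\log L/\log2$.
\end{proposition}
\begin{proof}
Fix $\theta$ as in Lemma \ref{lem_prachar} and $0<\beta<1$, and write $\ent(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$. Let $p_i$ be the $i$-th prime. For large $N$ let $\cR=\{p_{N+1},\ldots,p_{2N}\}$, $j=\lfloor\beta N\rfloor$, and $X=p_{2N}^{j/\theta}$. The primes in $\cR$ have size $N^{1+o(1)}$, and their reciprocals sum to $o(1)$. We apply Lemma \ref{lem_prachar} with $\cM=\emptyset$ and with $\cD$ the set of products of $j$ distinct primes in $\cR'$, so $|\cD|=e^{(\ent(\beta)+o(1))N}$. This yields a squarefree $m\leq X/p_{N+1}^j$ such that $Q={\rm lcm}(m,p_{N+1}\cdots p_{2N})$ is divisible by $p-1$ for at least $e^{(\ent(\beta)+o(1))N}$ primes $p$. Moreover,
\[\log Q\leq(1+\beta(1/\theta-1)+o(1))N\log N.\]
For fixed $\varepsilon>0$ and $N=\lceil(1+\varepsilon)L/\ent(\beta)\rceil$ we have $\Pi(Q)\geq x$ when $x$ is large. Hence
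\[\log f(x)\leq\Big(\frac{1+\beta(1/\theta-1)}{\ent(\beta)}+o(1)\Big)L\log L.\]
For $\beta=0.35$ and $\theta\to5/12$ the constant tends to $2.301\ldots$, and for $\beta=1/2$ and $\theta\to1$ it tends to $1/\log2$.

Now let $Q=f(x)$. Since $x\leq\Pi(Q)\leq(Q+1)^{2^{\omega(Q)}}$, the upper bound implies $\omega(Q)\geq(1/\log2-o(1))L$. The lower bound follows from $Q\geq\omega(Q)!$.
\end{proof}

The following regularity property is what allows us to match the upper and lower bounds in Theorem C without an asymptotic formula for $\log f$.

\begin{lemma}\label{lem_reg}
For every $0<\varepsilon<1$ there is $\sigma>0$ such that the following holds for large $x$. The number $Q=f(x)$ has a squarefree multiple $Q'\leq Q^{1+\varepsilon}$ such that at least $(\log x)^\sigma$ primes $p\leq Q^\varepsilon$ satisfy $p-1\mid Q'$ and $p-1\nmid Q$. Consequently,
\begin{equation}\label{eq_reg}
f\big(x\exp(-(\log\log x)^{10})\big)=f(x)^{1-o(1)}.
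\end{equation}
\end{lemma}
\begin{proof}
Let $L=\log\log x$. By Proposition \ref{prop_f} we have $\omega(Q)\geq L$ and $L\log L\leq\log Q\leq3L\log L$. At most $L/2$ prime factors of $Q$ exceed $L^6$, so at least $L/4$ of them lie in $[L/4,L^6]$.

We use Lemma \ref{lem_prachar} with $\theta=1/3$ and $X=Q^\varepsilon$. Put $\sigma=\min(\varepsilon/36,\eta/8)$, and let $\cR$ consist of $\lfloor2\sigma L\rfloor$ of these prime factors. Their reciprocals sum to at most $\eta$, and their product is at most $L^{12\sigma L}\leq X^{1/3}$. Let $\cD$ be the set of all squarefree products of primes in $\cR'$, and let $\cM$ be the set of divisors of $Q$, which has size $Q^{o(1)}$. We obtain a squarefree $m\leq X$ with $m\nmid Q$, and $\gg2^{2\sigma L}/(\log X)^2$ primes $p=md+1\leq X$ with $md$ squarefree and $d\mid Q$. For large $x$ this is more than $e^{\sigma L}$ primes, and $Q'={\rm lcm}(Q,m)$ has the required properties.

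In particular, $f(x\cdot 2^{(\log x)^\sigma})\leq f(x)^{1+\varepsilon}$. We apply this with $x\exp(-(\log\log x)^{10})$ in place of $x$. Since $f$ is nondecreasing and $\varepsilon$ is arbitrary, \eqref{eq_reg} follows.
\end{proof}

\section{Groups with a given Fitting quotient}\label{sec_ext}

\noindent In this section we fix $H\in\cH$, a subgroup $H_0$ as in Lemma \ref{lem_top}, and $A=Z(H_0)$. For a prime $p$, a \emph{module} is an $\F_pH$-module of dimension at most $k$, and modules are counted up to isomorphism. The \emph{weights} of a module $V$ are the characters $A\to\Fb_p^\times$ that occur as composition factors of $V\otimes\Fb_p$.

\subsection{Counting modules}
Let $a_j$ and $s_j$ be the numbers of irreducible and of semisimple modules of dimension $j$, respectively.

\begin{lemma}\label{lem_mod}
Let $1\leq j\leq k$; the following hold.
\begin{enumerate}
\item[a)] A given character of $A$ is a weight of boundedly many irreducible modules.
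\item[b)] There are $O(p^{kj})$ irreducible modules with a weight that takes values in $\F_{p^i}$ for some $i\leq j$. These include all irreducible modules with at most $j$ distinct weights.
\item[c)] We have $a_j\leq\rad(p^j-1)^k/j+O(p^{3kj/4})$.
\item[d)] There is $c_0=c_0(k)<1$ such that $s_j\leq(c_0+O(p^{-1/4}))\,p^{kj}$ if $j\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $V$ be irreducible with weight $\chi$. By Clifford's Theorem, $V\otimes\Fb_p$ has an irreducible $H_0$-submodule $U$ on which $A$ acts by $\chi$. We have $H_0=AH_0'$, where $H_0'$ is a central product of at most $k$ quasisimple groups. Hence Lemma \ref{lem_simple} leaves boundedly many choices for $U$. The induced module ${\rm Ind}_{H_0}^HU$ has bounded dimension and shares a composition factor with $V\otimes\Fb_p$, and this factor determines $V$.

b) The first claim follows from a) and \eqref{eq_hom}. The second holds because the Frobenius map permutes the weights of a module.

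c) Let $V$ be irreducible of dimension $j$. If $V$ is reducible for $A$, then its $A$-constituents have dimension at most $j/2$, so there are $O(p^{kj/2})$ such $V$ by b). Otherwise we can identify $V$ with $K=\F_{p^j}$ so that $A$ acts by a character $\chi\colon A\to K^\times$ whose values generate the field $K$. Then $H$ acts semilinearly, which gives a homomorphism $w\colon H\to{\rm Gal}(K/\F_p)$. As $w$ is trivial on $H_0$, there are boundedly many choices for it.

The kernel of $w$ acts by a character $\psi\colon\ker w\to K^\times$ extending $\chi$. Two semilinear actions with the same pair $(w,\psi)$ differ by a $1$-cocycle of $H/\ker w$ in $K^\times$, so they are isomorphic by Hilbert's Theorem 90. The $j$ Galois conjugates of $\psi$ are distinct and belong to the same module. By \eqref{eq_hom}, each $w$ therefore contributes at most $\rad(p^j-1)^k/j$ modules.

It remains to show that at most one $w$ contributes more than the error term. The character $\chi$ lies in the group
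\[X_w=\{\lambda\in\Hom(A,K^\times) : \lambda(gag^{-1})=w(g)(\lambda(a))\text{ for all }g\in H,\ a\in A\}.\]
If $w\neq w'$, then the characters in $X_w\cap X_{w'}$ take values in a fixed proper subfield of $K$. Now \eqref{eq_hom} gives $|X_w||X_{w'}|=|X_wX_{w'}||X_w\cap X_{w'}|\leq p^{kj}p^{kj/2}$. Thus $|X_w|\leq p^{3kj/4}$ for all but at most one $w$, and a) completes the proof.

d) We may assume that $p$ is odd, so $8\mid p^2-1$ and $\rad(p^2-1)\leq p^2/4$. Summing over the solutions of $m_1+2m_2+\ldots+jm_j=j$ in nonnegative integers, we obtain from c) that
\[s_j=\sum\prod\nolimits_i\binom{a_i+m_i-1}{m_i}\leq p^{kj}\Big(\sum4^{-m_2}\prod\nolimits_i\frac1{i^{m_i}m_i!}+O(p^{-1/4})\Big).\]
The products $\prod_i1/(i^{m_i}m_i!)$ are the proportions of the cycle types in ${\rm Sym}_j$, so they sum to $1$. Since $j\geq2$, some solution has $m_2\geq1$, and the claim follows.
\end{proof}

\subsection{Extensions by a $p$-group}
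Let $t=v_p(|H|)$ and $\max(t,1)\leq v\leq k$. We consider epimorphisms $E\to H$ with kernel of order $p^{v-t}$; if $v\geq7$, then we also require that $E_p$ is abelian. Let $\cE_p(H,v)$ be the set of these epimorphisms, up to isomorphisms that commute with the maps to $H$. The next proof is an equivariant form of Higman's count of power-commutator presentations \cite{Hig}.

\begin{proposition}\label{prop_ext}
We have $|\cE_p(H,v)|\leq s_v+O(p^{kv-1})$ if $t=0$, and $|\cE_p(H,v)|=O(p^{kv-1})$ if $t\geq1$.
\end{proposition}
\begin{proof}
A chief series of $E$ through the kernel gives epimorphisms $E=E_m\to\ldots\to E_1\to E_0=H$ whose kernels $V_m,\ldots,V_1$ are irreducible modules. Given $E_{i-1}$, the next extension is determined by $V_i$ and a class in $H^2(E_{i-1},V_i)$. This cohomology group embeds in $H^2(P,V_i)$, where $P$ is a Sylow $p$-subgroup of $E_{i-1}$. If $p\leq J$, then this and Lemma \ref{lem_mod}b) show that $|\cE_p(H,v)|$ is bounded. So let $p>J$.

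Let $B$ be the Hall $p'$-subgroup of $A$; we regard weights as characters of $B$. Let $\chi_0,\chi_1,\ldots,\chi_t$ be trivial, and let $\chi_{t+1},\ldots,\chi_v$ list the weights of $V_1,\ldots,V_m$, in this order and with multiplicity. Let $I_i$ be the set of indices belonging to $V_i$, and let $l_i=\min I_i-1$, so that $|P|=p^{l_i}$.

\smallskip
{\bf (1)} We show that
\begin{equation}\label{eq_H2}
\dim H^2(E_{i-1},V_i)\leq\sum\nolimits_{c\in I_i}\big|\{(a,b) : 0\leq a<b\leq l_i,\ \chi_a\chi_b=\chi_c\}\big|.
\end{equation}
Since $p>J$, we have $H_p\leq H_0$, so $H_p$ centralises $B$. The preimage of $H_p\times B$ in $E_{i-1}$ has the form $B\ltimes P$. Its index is prime to $p$, so restriction to it is injective on $H^2$. For this subgroup, $V_i\otimes\Fb_p$ has one-dimensional composition factors, given by the $\chi_c$ with $c\in I_i$. The factor $\chi_c$ contributes at most the multiplicity of $\chi_c$ in the $B$-module $H_2(P,\Fb_p)$.

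Let $W$ be the direct sum of the factors of the lower exponent-$p$ central series of $P$. The weights of $B$ on $W$ are $\chi_1,\ldots,\chi_{l_i}$. The Lyndon-Hochschild-Serre spectral sequences of the successive central extensions are $B$-equivariant. Together with the K\"unneth formula, they show that $H_2(P,\F_p)$ is a subquotient of the $B$-module $H_2(W,\F_p)\cong W\oplus\Lambda^2W$. The weights of this module are the $\chi_a\chi_b$ with $0\leq a<b\leq l_i$, which proves \eqref{eq_H2}.

\smallskip
{\bf (2)} We count the modules. Call $V_i$ \emph{new} if none of its weights has the form $\chi_a\chi_b$ with $0\leq a\leq b\leq l_i$, and \emph{old} otherwise. For each new $V_i$ and each of its distinct weights, choose one index in $I_i$ with that weight, and call it \emph{free}. Then $\chi_0$ and the characters with free index are pairwise distinct. Let $r$ be the number of free indices, and let $s=v-r$ be the number of non-free indices in $\{1,\ldots,v\}$.

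There are boundedly many possibilities for the sets $I_i$ and the set of free indices, so we may fix them. Suppose $E_{i-1}$ is given. For a new $V_i$ with $j$ distinct weights there are $O(p^{kj})$ choices by Lemma \ref{lem_mod}b), and $H^2(E_{i-1},V_i)=0$ by \eqref{eq_H2}. For an old $V_i$ there are boundedly many choices by Lemma \ref{lem_mod}a). Thus the modules contribute a factor $O(p^{kr})$ in total.

If $s=0$, then $t=0$ and all $V_i$ are new. Hence all extensions split, and $E\cong H\ltimes(V_1\oplus\ldots\oplus V_m)$ over $H$. This gives at most $s_v$ elements of $\cE_p(H,v)$.

\smallskip
{\bf (3)} Let $s\geq1$. It suffices to show that the cohomology classes for the old modules contribute a factor of at most $p^{ks-1}$. Note that the old modules have total dimension at most $s$.

If $E_p$ is abelian, then the $i$-th class restricts to an element of ${\rm Ext}(P,V_i)\leq H^2(P,V_i)$. This space has dimension at most $(k-1)\dim V_i$, so the factor is at most $p^{(k-1)s}\leq p^{ks-1}$.

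Otherwise $v\leq6$. Consider the term of \eqref{eq_H2} for a non-free index $c$, and let $z$ be the number of non-free indices in $\{1,\ldots,c-1\}$. The pairs in which both indices are free or $0$ are disjoint, so there are at most $\lfloor(r+1)/2\rfloor\leq r$ of them. A non-free index has at most one partner that is free or $0$, which gives at most $z$ pairs. At most $\binom z2$ pairs remain. Summing over $c$ bounds the exponent of $p$ by
\[\sum\nolimits_{z=0}^{s-1}\Big(r+\binom{z+1}2\Big)=rs+\frac{s(s^2-1)}6\leq rs+s^2-1=vs-1\leq ks-1,\]
where we have used that $1\leq s\leq6$.
\end{proof}

\subsection{Assembling the extensions}
Call a group \emph{admissible} if, for every $p$, its Sylow $p$-subgroups are abelian or have order at most $p^6$. Let $Q(H)$ be the product of the primes $q$ for which $C_q^k$ is a quotient of $H$.

\begin{lemma}\label{lem_glue}
Let $\mu(n)\leq k$, let $|H|$ divide $n$, and put $Q=Q(H)$. The number of admissible groups $G$ of order $n$ with $G/F(G)\cong H$ is at most
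\[C^{\omega(Q)}\,Q^{-k^2}\prod\nolimits_{p\mid n}|\cE_p(H,v_p(n))|.\]
\end{lemma}
\begin{proof}
Write $F=F(G)$ and identify $G/F$ with $H$. Then $G$ is the fibre product over $H$ of the groups $G/O_{p'}(F)$ with $p\mid n$. Thus $G$ is determined by a tuple in $\prod_{p\mid n}\cE_p(H,v_p(n))$. The group $\Aut(H)$ acts on these tuples by composition, without changing the fibre product. It therefore suffices to show that the tuple of $G$ has an orbit of length at least $Q^{k^2}/C^{\omega(Q)}$.

Let $q\mid Q$ with $q>J$. Then $q$ divides none of $|F|$, $|H'|$, and $|H:H_0|$. Since $H_0/A$ is perfect, $A_q\cong C_q^k$ is a normal Sylow subgroup of $H$. It has a normal complement, so it is a direct factor. Let $Z$ be the product of these $A_q$; then $\Aut(Z)=\prod_q\GL_k(q)$ is a subgroup of $\Aut(H)$.

Suppose $\alpha\in\Aut(Z)$ fixes the tuple of $G$. For each $p$ it permutes the at most $k$ characters of $Z$ that occur in the chief factors of $G$ inside $F_p$. So if $z\in Z$, then $z'=\alpha^{k!}(z)z^{-1}$ lies in the kernel of all these characters. As $|Z|$ and $|F|$ are coprime, $z'$ centralises every chief factor of $G$ inside $F$. The preimage of $\langle z'\rangle$ in $G$ is then normal and nilpotent, which forces $z'=1$. Hence $\alpha^{k!}=1$.

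It follows that the image of the stabiliser in each $\GL_k(q)$ is a $q'$-group of exponent dividing $k!$. By Lemma \ref{lem_LP} it has an abelian subgroup of bounded index. That subgroup is diagonalisable over $\Fb_q$, so it has order at most $(k!)^k$. Thus the stabiliser in $\Aut(Z)$ has order at most $C^{\omega(Q)}$. Since $|\GL_k(q)|\geq q^{k^2}/4$, and the primes $q\leq J$ only affect $C$, the claim follows.
\end{proof}

\section{Asymptotic bounds: Theorems A, B, and C}\label{sec_asym}

\noindent Let $\gnu^*(n)$ be the number of admissible groups of order $n$. It equals $\gnu(n)$ if $\mu(n)\leq6$.

\begin{proposition}\label{prop_upper}
If $\mu(n)\leq k$, then $\gnu^*(n)\ll n^k$, and $\gnu^*(n)\leq n^k/f(n)^{2k^2-o(1)}$ as $n\to\infty$.
\end{proposition}
\begin{proof}
Let $N(h,Q)$ be the number of admissible groups $G$ of order $n$ such that $H=G/F(G)$ has order $h$ and $Q(H)=Q$. We only consider pairs $(h,Q)$ that occur; in particular, $Q^k\mid h$ and $h\mid n$.

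\smallskip
{\bf (1)} We show that there is a constant $1/2\leq c<1$ such that $N(h,Q)\ll n^kw(h,Q)$, where $w(h,Q)=\prod_{p\mid n}w_p$ and $w_p$ depends on the \emph{type} of $p$ as follows.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
\text{type}&\text{condition}&w_p\\\hline
1&p\nmid h,\ \ p^2\nmid n,\ \ p-1\mid Q&1\\
2&p\nmid h,\ \ \text{not of type }1&c\\
3&p\mid h,\ \ p\nmid Q,\ \ p^2\nmid n&Cp^{-2}\\
4&p\mid h,\ \ p\nmid Q,\ \ p^2\mid n&Cp^{-1}\\
5&p\mid Q&Cp^{-2k^2}
\end{array}\]
Write $v=v_p(n)$ and $u_p=|\cE_p(H,v)|/p^{kv}$. By Lemmas \ref{lem_top}b) and \ref{lem_glue},
\[N(h,Q)\ll n^k\,C^{\omega(h)}\,Q^{-k^2}\max\nolimits_H\prod\nolimits_{p\mid n}u_p,\]
where $H$ runs over the groups in $\cH$ with $|H|=h$ and $Q(H)=Q$.

If $p\nmid h$ and $v=1$, then $|\cE_p(H,1)|=|\Hom(H,C_{p-1})|$. By \eqref{eq_hom} this divides $(p-1)^k$, with equality only if $p-1$ is squarefree and $|\Hom(H,C_q)|=q^k$ for all $q\mid p-1$. Thus $u_p\leq1$, and $u_p\leq1/2$ unless $p-1\mid Q$. If $p\nmid h$ and $v\geq2$, then $u_p\leq c_0+O(p^{-1/4})$ by Proposition \ref{prop_ext} and Lemma \ref{lem_mod}d). We choose $c>c_0$; the boundedly many primes with $u_p>c$ then only change the implied constant.

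For type 4 we have $u_p=O(1/p)$ by Proposition \ref{prop_ext}. For types 3 and 5 the set $\cE_p(H,v)$ has one element, so $u_p=p^{-k}$ and $u_p=p^{-k^2}$, respectively. Lastly, type 3 requires $k\geq2$: if $k=1$, then $F(G)$ is cyclic and self-centralising, so $H$ is abelian and $Q=h$. This proves the claim.

\smallskip
{\bf (2)} We sum over the pairs. Let $b=b(h,Q)$ be the number of primes $p\mid n$ that are not of type 1, and fix $\gamma>1$ with $\gamma c<1$. We claim that
\begin{equation}\label{eq_sum}
\sum\nolimits_{(h,Q)}w(h,Q)\,\gamma^{b}\,\rad(h)^{1/2}=O(1).
\end{equation}
A pair is determined by the values $v_p(h)$ and $v_p(Q)$ for $p\mid n$, so the sum is bounded by a product over these primes. If $p^2\nmid n$, then the factor is at most $1+O(p^{-3/2})$. If $p^2\mid n$, then it is at most $\gamma c+O(p^{-1/2})$, which is less than $1$ for large $p$. This proves \eqref{eq_sum}, and hence $\gnu^*(n)\ll n^k$. The same argument shows that for every squarefree $Q_0$,
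\begin{equation}\label{eq_sum0}
\sum\nolimits_{(h,Q):\ Q_0\mid Q}w(h,Q)\ll C^{\omega(Q_0)}\,Q_0^{-2k^2}.
\end{equation}

\smallskip
{\bf (3)} We discard some pairs. Let $n$ be large and $y=(\log\log n)^2$. By \eqref{eq_sum}, the pairs with $b>y$ or $\rad(h)>e^y$ account for $O(n^k(\gamma^{-y}+e^{-y/2}))$ groups. The other pairs have $h\leq e^{ky}$. Suppose that such a pair has a prime $p>e^{y^2}$ of type 2. There are at most $h$ irreducible $\F_pH$-modules, so $s_v\leq(h+1)^k$, and Proposition \ref{prop_ext} gives $u_p\ll h^k/p\leq e^{-y}$. Using this in (1) in place of $u_p\leq c$, we see from \eqref{eq_sum} that these pairs account for $O(n^ke^{-y})$ groups. Since $\log f(n)=o(y)$ by Proposition \ref{prop_f}, all pairs considered in this step together contribute $O(n^k/f(n)^{2k^2})$.

\smallskip
{\bf (4)} If no pair remains, then we are done. Otherwise let $(h,Q)$ be a remaining pair. Then $\omega(Q)\leq b\leq y$ and $Q\leq e^y$. Every prime $p\mid n$ is at most $e^{y^2}$: for type 1 we have $p\leq Q+1$, and for the other types this follows from (3).

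Let $Q_0$ be the product of the primes $q$ that divide $p-1$ for more than $y$ primes $p\mid n$. This number depends only on $n$. Each such $q$ divides $p-1$ for some $p$ of type 1, so $Q_0\mid Q$. If $p$ has type 1 and $p-1\nmid Q_0$, then $p-1$ is divisible by a prime factor of $Q/Q_0$; there are at most $y\,\omega(Q)\leq y^2$ such $p$. Hence all but at most $y+y^2$ primes $p\mid n$ satisfy $p^2\nmid n$ and $p-1\mid Q_0$, and so
\[\Pi(Q_0)\geq n\exp(-k(y+y^2)y^2)\geq n\exp(-y^5).\]
Now \eqref{eq_reg} gives $Q_0\geq f(n)^{1-o(1)}$. Since $Q_0\mid Q$ for every remaining pair, and $C^{\omega(Q_0)}=Q_0^{o(1)}$, the proposition follows from \eqref{eq_sum0}.
\end{proof}

For $k=1$, the groups in the next proof are those that give large values in the squarefree case \cite{EMM,MS}; complements of the form $C_Q^2$ also appear in the proof of \cite[Theorem C]{DJ}.

\begin{proposition}\label{prop_lower}
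For every large $x$ there is $n\leq x$ with $\mu(n)\leq k$ such that at least $x^k/f(x)^{2k^2+o(1)}$ groups of order $n$ have abelian Sylow subgroups.
\end{proposition}
\begin{proof}
Fix $0<\varepsilon<1$, let $Q=f(x)$, $Q'$, and $\sigma$ be as in Lemma \ref{lem_reg}, and put $T=x/(Q')^k$. Then $T\geq1$ for large $x$. The primes $p\nmid Q'$ with $p-1\mid Q$ are at most $Q+1$, and their product is at least $x/Q'\geq T$. Thus some subproduct lies in $(T/(Q+1),T]$. Now consider the primes supplied by Lemma \ref{lem_reg} that do not divide $Q'$. They are at most $Q^\varepsilon$, and their product is at least $2^{(\log x)^\sigma}/Q'>Q+1$. Multiplying by them, one at a time, we reach a squarefree $P$ with
\[T/Q^\varepsilon<P\leq T,\qquad\gcd(P,Q')=1,\qquad P\mid\Pi(Q').\]

Let $n=(Q')^kP$ and $K=C_{Q'}^k$. The abelian group $\Aut(C_P)$ has exponent dividing $Q'$, so there are $\varphi(P)^k$ homomorphisms $\rho\colon K\to\Aut(C_P)$. Each gives a group $K\ltimes_\rho C_P$ of order $n$ with abelian Sylow subgroups. An isomorphism $K\ltimes_\rho C_P\to K\ltimes_{\rho'}C_P$ preserves the normal Hall subgroup $C_P$, and so induces $\alpha\in\Aut(K)$ with $\rho=\rho'\circ\alpha$. Since $|\Aut(K)|\leq(Q')^{k^2}$ and $\varphi(P)\gg P/\log\log x$, the number of isomorphism types is at least
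\[\varphi(P)^k/(Q')^{k^2}\geq x^k/Q^{2k^2(1+\varepsilon)+k\varepsilon+o(1)}.\]
The claim follows as $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems A, B, and C]
Let $n\leq x$ with $\mu(n)\leq k$. If $n\geq x\exp(-(\log\log x)^{10})$, then Proposition \ref{prop_upper} and \eqref{eq_reg} give $\gnu^*(n)\leq x^k/f(x)^{2k^2-o(1)}$. For smaller $n$ the same bound follows from $\gnu^*(n)\ll n^k$ and Proposition \ref{prop_f}. The groups counted in Theorem C are admissible, so Proposition \ref{prop_lower} completes its proof. Theorem A is the case $k=2$.

Theorem B follows from Theorem A and Proposition \ref{prop_f}. For the lower bounds, note that $8\cdot2.31<18.5$, that the maximising $n$ tends to infinity with $x$, and that $x^2/(\log x)^{a\log\log\log x}$ is eventually increasing for fixed $a$.
\end{proof}

\begin{remark}\label{rem_20}
Higman \cite{Hig} showed that $\gnu(p^{d+s})\geq p^{sd(d+1)/2-s^2-d^2}$ for $1\leq s\leq d(d+1)/2$; see also \cite[Chapter 4]{BNV}. For $s=7$ and $d=k-7$ the exponent exceeds $k^2$ whenever $k\geq20$. So for these $k$, the maximum of $\gnu(n)$ over $n\leq x$ with $\mu(n)\leq k$ grows faster than $x^k$ by a power of $x$.
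\end{remark}

\section{A bound for every cubefree order: Theorem D}\label{sec_all}

\noindent We use the structure theory of Dietrich-Eick \cite{DE}, in the form given in \cite[Section 2.1 and Lemma 4.3]{DJ}. A nonsolvable group of cubefree order is the direct product of a solvable group and ${\rm PSL}_2(r)$, where $r\geq5$ is prime. A solvable group $G$ of cubefree order is determined by its order and its Frattini quotient. This quotient has the same prime divisors as $G$, and it has the form $K\ltimes S$ with $S=\prod_pC_p^{e_p}$ and $K\leq\prod_p\GL_{e_p}(p)$. Moreover, $K=T\ltimes O$, where $|T|$ divides $4$ and $O$ is abelian of odd order.

\begin{proof}[Proof of Theorem D]
{\bf (1)} Let $G$ be solvable of order $n$. Choose generators $T=\langle a_1,a_2\rangle$ and $O=\langle b_1,b_2\rangle$, with $a_2=1$ if $T$ is cyclic. If $e_2=2$, then $T=1$ and $O$ acts on $S_2$ as a group of order dividing $3$; in this case we choose $b_2$ to act trivially on $S_2$.

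We attach a \emph{label} to each $p\mid n$. If $e_p\geq1$, then it is the conjugacy class of the image of $(a_1,a_2,b_1,b_2)$ in $\GL_{e_p}(p)$. If $e_p=0$, then it is the trivial quadruple in $\GL_{v_p(n)}(p)$. Representatives of the labels combine to a quadruple that generates a copy of $K$, so the labels determine $|K|$. Moreover, $e_p=0$ if and only if $p$ divides $|K|$ and the label of $p$ has degree $v_p(n)$. Thus the labels determine $S$ and the conjugacy class of $K$, and hence $G$.

\smallskip
{\bf (2)} We show that there are at most $\varphi(p^{v_p(n)})^2$ possible labels for $p$. At most $(p-1)^2$ labels have degree $1$, which settles the case $p^2\nmid n$. For $p=2$ and $4\mid n$ there are at most two labels of degree $2$, so at most three in total.

Let $p$ be odd with $p^2\mid n$, and let $u\leq(p^2-1)/8$ be the odd part of $p^2-1$. A label of degree $2$ generates a $p'$-group. By the Noether-Deuring Theorem, we may count these labels up to conjugacy over $\Fb_p$. We keep the names $a_i,b_i$ for the images of the generators.

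$\bullet$ At most $((p-1)^4+(p-1)^2)/2$ labels are diagonalisable over $\F_p$.

$\bullet$ Any other label that generates an abelian group is determined by two distinct Galois conjugate quadruples in $\F_{p^2}^\times$. In these, $(a_1,a_2)$ is $(\pm1,\pm1)$ or $(\pm\sqrt{-1},1)$, so there are at most $3u^2$ such labels.

$\bullet$ If the label generates a nonabelian group, then $O$ has two distinct eigencharacters, which are either $\F_p$-valued or Galois conjugate over $\F_p$. This gives at most $(p-1)^4/32+u^2/2$ classes for $(b_1,b_2)$. In an eigenbasis, one of $a_1,a_2$ is an antidiagonal matrix $s$. The diagonal matrices in $\langle a_1,a_2\rangle$ commute with $s$ and form a group of order at most $2$, so they lie in $\{\pm1\}$. Up to diagonal conjugation, $s$ is determined by $s^2=\pm1$. If $s^2=-1$, then $(a_1,a_2)=(s,1)$. Otherwise $(a_1,a_2)$ is one of $(s,\pm1)$, $(s,\pm s)$, $(\pm1,s)$. Thus there are at most $7$ choices for $(a_1,a_2)$.

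Including the labels of degree $1$, the total is at most
\[\tfrac{23}{32}(p-1)^4+\tfrac32(p-1)^2+\tfrac{13}2u^2\leq(p-1)^2\,\frac{105p^2-158p+297}{128}<\varphi(p^2)^2.\]

\smallskip
{\bf (3)} By (1) and (2), there are at most $\varphi(n)^2$ solvable groups of order $n$, and at most $\frac34\varphi(n)^2$ if $4\mid n$. Nonsolvable groups occur only if $4\mid n$. If $m=|{\rm PSL}_2(r)|$ divides $n$, then $12r\mid m$ gives $\varphi(n/m)\leq\varphi(n)/\varphi(m)\leq\varphi(n)/(4(r-1))$. Hence the number of nonsolvable groups of order $n$ is at most
\[\varphi(n)^2\sum\nolimits_{r\geq5}\frac1{16(r-1)^2}<\tfrac14\varphi(n)^2,\]
and the theorem follows.
\end{proof}

\end{document}
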